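# Online Packing LPs in the Random-Order Model Beyond Column Sparsity

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider packing LPs whose columns arrive online in random order. Kesselheim, Radke, Tönnis and Vöcking gave a $1-O(\sqrt{(\log d)/B})$-competitive algorithm, where $B$ is the capacity ratio and $d$ is the largest number of non-zero entries in a column. We remove the dependence on $d$. Our main contribution is a polynomial-time algorithm with competitive ratio $1-O(\sqrt{(\log \Delta_1)/B})$, where $\Delta_1\le d$ is the largest $\ell_1$-norm of a normalized column. The dependence on $\Delta_1$ and $B$ is optimal, an analogous bound holds for every $\ell_p$-norm, and the algorithm needs to know none of these parameters. On instances with $\Delta_1=1$, the ratio of the earlier algorithm can be arbitrarily close to zero, whereas ours is $1-O(1/\sqrt B)$.

We also bound the leading constant. For $m$ resources and $\log B\ll\log m\ll B$, the best possible ratio is $1-c\sqrt{(\ln m)/B}$ with $\sqrt2-o(1)\le c\le\sqrt{8/3}+o(1)$.

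## 1 Introduction

In online resource allocation, requests appear one by one and compete for resources of limited capacity. Each request can be served in several ways, and the choice must be made before the next request is seen. A packing LP with online columns describes such a problem. If the arrival order is random and every demand is small compared to the capacity, an online algorithm can come close to the offline optimum.

Kesselheim, Radke, Tönnis and Vöcking [12] proved that a $1-O(\sqrt{(\log d)/B})$ fraction of the optimum is attainable. Here $B$ is the smallest ratio between a capacity and a demand for it, and $d$ is the largest number of resources used by one option. As a function of $d$ and $B$ alone, this is optimal up to a constant factor in the loss [2]. What can still be improved is the parameter $d$ and the constant.

The parameter $d$ counts a negligible demand like a maximal one. An option with one substantial demand and a tiny demand on every other resource has $d=m$, and the guarantee becomes void as $m$ grows. This is a weakness of the algorithm of [12] itself. Among very many resources, it fills some completely at an early stage, and these then block all such options.

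In this paper, we give an algorithm that charges each demand only according to its size. It achieves the bound of [12] on every instance, up to the constant, and its loss does not grow with the number of resources when the columns have bounded norm. For dense columns, we also determine the leading constant up to a factor of $2/\sqrt3<1.16$.

### 1.1 Model and Definitions

There are $m$ resources and $n$ requests. Option $k\in[K]$ of request $j$ has profit $c_{j,k}\ge0$ and demand $a_{i,j,k}\ge0$ for resource $i$. We scale all capacities to $1$, after deleting options that need a resource of capacity zero. The benchmark $\mathrm{OPT}$ is the value of

$$\max\ c^Tx\quad\text{s.t.}\quad Ax\le \mathbf 1,\qquad \sum_k x_{j,k}\le1\ \ (j\in[n]),\qquad x\ge0 .$$

The algorithm knows $n$ and the capacities. Requests arrive in uniformly random order, and each is irrevocably granted at most one option. No capacity may ever be exceeded. The total profit is $\mathrm{ALG}$, and the competitive ratio is $\mathbf E[\mathrm{ALG}]/\mathrm{OPT}$. As in [12], $\mathcal P(f,S)$ is the set of fractional solutions that serve only requests in $S$ and satisfy $Ax\le f\mathbf 1$. In asymptotic bounds, $\log x$ means $\max\{\log_2x,1\}$.

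The capacity ratio is $B=1/\max_{i,j,k}a_{i,j,k}$, and $d$ is the maximum number of non-zero entries in a column of $A$. For $p>0$, let

$$\Delta_p=\max_{j,k}\sum_i (B\,a_{i,j,k})^p\le d .$$

Our main bound is stated in terms of

$$H=\int_0^\infty\ln(1+N(a))\,\mathrm da,\qquad\text{where } N(a)=\max_{j,k}\,\bigl|\{i: a_{i,j,k}>a\}\bigr| .$$

We have $N(a)=0$ for $a\ge1/B$, and $N(a)\le\min\{d,\Delta_p(Ba)^{-p}\}$ otherwise. Hence

$$H\le\frac{\ln(1+d)}B\qquad\text{and}\qquad H\le\frac1B\int_0^1\ln(1+\Delta_py^{-p})\,\mathrm dy\le\frac{p+\ln(1+\Delta_p)}B .\tag{1}$$

### 1.2 Our Results

Our main result is a polynomial-time algorithm with competitive ratio $1-O(\sqrt H)$ (Theorem 5). The first inequality in (1) recovers the main theorem of [12]. The second gives

$$1-O\left(\sqrt{\frac{p+\log\Delta_p}{B}}\right)\qquad\text{for all } p>0 \text{ simultaneously.}$$

In particular, $B=\Omega(\epsilon^{-2}\log\Delta_1)$ suffices for a $(1-\epsilon)$-approximation, however large $d$, $m$ and $n$ are. For fixed $p$ this is best possible, because $B=\Omega(\epsilon^{-2}\log m)$ is necessary in general [2] and $\Delta_p\le m$. The algorithm needs only $n$ and the capacities, and it has no sampling phase. For every integer $B$, the algorithm of [12] has ratio arbitrarily close to zero on instances with $\Delta_1=1$ (Proposition 6).

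Our second result concerns the constant in the general case $d\le m$. Given $m$ and $B$, an online algorithm can achieve

$$1-\sqrt{\frac{8\ln m}{3B}}-O\left(\sqrt{\frac{\log B}B}+\frac{\log m}B\right)$$

(Theorem 9). When $\log B\ll\log m\ll B$, the constant $\sqrt{8/3}\approx1.633$ cannot be lowered below $\sqrt2\approx1.414$ (Theorem 10). For comparison, the analysis in the 2013 version of [12] gives the constant $45$. This second algorithm comes from a minimax argument and is not efficient. We do not determine the exact constant.

### 1.3 Related Work

Kleinberg [13] proved the tight ratio $1-\Theta(1/\sqrt B)$ for one resource and unit demands. The first near-optimal algorithms for general packing LPs learned dual prices and needed capacities polynomial in $m$ [2, 8, 15]. After [12], Agrawal and Devanur [1] and Gupta and Molinaro [10] obtained requirements logarithmic in $m$ from online learning. Recent work carries such guarantees over to adversarial order with samples [7, 9]; Faw, Singla and Wang [7] need $B=\Omega(\epsilon^{-2}\log(m/\epsilon))$ in the single-sample model. Naori and Raz [17] treat multidimensional packing with small capacities. To our knowledge, all earlier $(1-\epsilon)$-guarantees for general packing LPs in random order deteriorate with $m$ or $d$.

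Offline, Bansal, Korula, Nagarajan and Srinivasan [3] raised the question of bounds in terms of $\ell_1$-sparsity. Chekuri, Quanrud and Torres [5] gave a $(1-\epsilon)$-approximation for $B=\Omega(\epsilon^{-2}\log(\Delta_1/\epsilon))$. Theirs is the closest result to our main theorem, and the principle that small entries must be protected from large ones is theirs. They implement it by sorting each row and discarding large entries afterwards, which is impossible online. Our bound also removes their $\log(1/\epsilon)$ term.

From [12] we take the scaled primal LP, the technique of revealing the order backwards, and the plan of shrinking the optimum column by column. Our admission thresholds resemble trunk reservation in loss networks [11]. Section 3 combines minimax with posterior sampling, a method known from bandit optimization [4]. It also uses the idea of splitting a sum into a forward and a backward martingale, due to Lyons and Zheng [14] (see also [16]).

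## 2 A Dimension-Free Algorithm for Online Packing LPs

We select a tentative option as in [12], but change the rule for granting it. Every resource keeps a separate account for each size class of demands. In each round, an account receives a deposit equal to its average use in the current LP solution. A granted option is paid from the accounts, which may run into a limited debt. The limits are sized so that the accounts for small demands very rarely refuse a payment.

In addition, each request draws a random priority, and a higher priority raises the limit. Thus a growing debt first shuts out only a small share of the requests. This is what avoids a $\log(1/\epsilon)$ factor.

For $s\in\mathbb Z$ let $u_s=2^{-s}$. A demand $a$ has *class* $s$ if $u_s/2<a\le u_s$. For a set $S$ of requests, let $N_s(S)$ be the maximum number of entries exceeding $u_s/2$ in a column of a request in $S$. Define

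$$w_s(S)=2\ln(1+N_s(S)),\qquad h(S)=\sum_su_sw_s(S).$$

If $h(S)>0$, let $\epsilon(S)$ be the smallest integer power of two that is at least $\sqrt{h(S)}$. All these quantities are non-decreasing in $S$. The limit for class $s$ and *level* $q\ge0$ is

$$\sigma_{s,q}(S)=\frac{u_s}{\epsilon(S)}\sum_{p=0}^q\frac{w_s(S)+p+1}{2^p},\qquad\text{and we put }\sigma_{s,-1}(S)=0 .$$

**Algorithm 1.** For every resource $i$, class $s$ and power of two $\epsilon$, keep a debt $D(i,s,\epsilon)$, initially zero. In round $\ell$, let $j$ be the new request and $S_\ell$ the set of the first $\ell$ requests.

1. Compute an optimal solution $\tilde x^{(\ell)}$ of $\max\{c^Tx:x\in\mathcal P(\ell/n,S_\ell)\}$. Draw a tentative option $k$ (possibly none) with probabilities $\tilde x^{(\ell)}_{j,k}$.
2. If $h(S_\ell)=0$, no demands have appeared yet. Grant the option and end the round. Otherwise set $\epsilon=\epsilon(S_\ell)$.
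3. Draw a priority $U_\ell$ uniformly from $[0,1)$. If $U_\ell\ge\epsilon$, the request has the level $q$ given by $2^q\epsilon\le U_\ell<2^{q+1}\epsilon$.
4. The option passes the *credit test* if $U_\ell\ge\epsilon$ and every non-zero demand $a_{i,j,k}$, of class $s$ say, satisfies
$$D(i,s,\epsilon)+a_{i,j,k}\le\sigma_{s,q}(S_\ell).$$
5. If the option passes the test and fits into the remaining capacities, grant it and add each of its demands to the corresponding debt.
6. In any case, subtract from each $D(i,s,\epsilon)$ the deposit
$$\frac1\ell\sum_{(j',k'):\ a_{i,j',k'}\text{ has class }s}a_{i,j',k'}\,\tilde x^{(\ell)}_{j',k'} .$$

Ties in step 1 are broken without reference to the arrival order, for example by sorting the requests by their data and averaging over identical ones. Only accounts of classes that occur need to be stored, and the tail of the series $h(S)$ is geometric. So the algorithm runs in polynomial time.

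### 2.1 High Capacities

The analysis has three steps. We bound the value of the scaled LP (Lemma 2). We then show that, until shortly before the end, an option that passes the credit test also fits (Lemma 3). Finally, we show that the test is rarely failed (Lemma 4).

Write $h=h([n])$ and $\bar\epsilon=\epsilon([n])<2\sqrt h$. We assume $h>0$, since otherwise there are no demands and the algorithm is optimal. We will repeatedly use

$$\mathbf E\,e^{\theta Y}\le\exp\bigl((e^\theta-1)\mathbf EY\bigr)\ \text{ for } Y\in[0,1],\qquad e^\lambda-1\le\frac\lambda{1-\lambda}\ \text{ for }0\le\lambda<1 .\tag{2}$$

**Observation 1.**

(a) We have $h\le8H$.

(b) If $w_s(S)>0$, then $w_s(S)\ge2\ln2>4/3$.

(c) Take a column of a request in $S$, and let $s_1,s_2,\dots$ be the classes of its non-zero entries. Then $\sum_re^{-w_{s_r}(S)}\le2/3$.

*Proof.* On the interval $(u_s/4,u_s/2]$ we have $N(a)\ge N_s([n])$. These intervals are disjoint, so $H\ge\sum_s(u_s/4)\ln(1+N_s([n]))=h/8$. Part (b) holds because $N_s(S)$ is an integer. For (c), order the entries by decreasing size. Then $N_{s_r}(S)\ge r$, so the sum is at most $\sum_{r\ge1}(1+r)^{-2}<2/3$. ∎

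**Lemma 2.** Let $S$ be a uniformly random set of $\ell$ requests, and let $t=\ell/n$. Then

$$\mathbf E\Bigl[\max_{x\in\mathcal P(t,S)}c^Tx\Bigr]\ge\bigl(1-4\sqrt{h/t}\bigr)\,t\cdot\mathrm{OPT}.$$

*Proof.* Put $\delta=\sqrt{h/t}$; we may assume $\delta\le1$. Write $w_s=w_s([n])$. We consider only classes with $w_s>0$, since the others contain no entries.

Let $x^*$ be an optimal solution of the full LP. Let $\mu_{i,s}$ be the load that its class-$s$ entries put on resource $i$, and let $L_{i,s}$ be the part of this load that comes from $S$. Define

$$g_s=u_s\Bigl(\frac{w_s}\delta+1\Bigr),\qquad F_{i,s}=\min\Bigl\{1,\frac{t\mu_{i,s}+g_s}{L_{i,s}}\Bigr\}.$$

Let $F_{j,k}$ be the minimum of $F_{i,s}$ over the non-zero entries of column $(j,k)$, each taken with its own class. For a zero column, let $F_{j,k}=1$. Set $x'_{j,k}=x^*_{j,k}F_{j,k}/(1+2\delta)$ for $j\in S$, and $x'_{j,k}=0$ otherwise.

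By Observation 1(b), $\sum_sg_s\le2h/\delta=2\delta t$. Hence

$$(Ax')_i\le\frac{\sum_s(t\mu_{i,s}+g_s)}{1+2\delta}\le t,$$

and so $x'\in\mathcal P(t,S)$.

Now condition on $j\in S$, and fix $i$ and $s$. Request $j'$ contributes a fixed amount $y_{j'}\in[0,u_s]$ to $L_{i,s}$ if it is in $S$. Any set $J\not\ni j$ is contained in $S$ with conditional probability at most $t^{|J|}$. Expanding the product over the requests therefore gives, for $0<\lambda<1$,

$$\mathbf E\bigl[e^{\lambda L_{i,s}/u_s}\mid j\in S\bigr]\le e^\lambda\prod_{j'\ne j}\bigl(1+t(e^{\lambda y_{j'}/u_s}-1)\bigr)\le\exp\Bigl(\lambda+\frac\lambda{1-\lambda}\cdot\frac{t\mu_{i,s}}{u_s}\Bigr).$$

The event $F_{i,s}<1-\lambda$ means $L_{i,s}>(t\mu_{i,s}+g_s)/(1-\lambda)$. By Markov's inequality, its conditional probability is at most $\exp(\lambda-\lambda g_s/u_s)=e^{-\lambda w_s/\delta}$.

We take a union bound over the entries of the column and integrate over $\lambda\ge\delta$. By Observation 1,

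$$\mathbf E[1-F_{j,k}\mid j\in S]\le\delta+\sum_r\frac\delta{w_{s_r}}e^{-w_{s_r}}\le2\delta .$$

Thus $\mathbf E[x'_{j,k}]\ge t\,x^*_{j,k}(1-2\delta)/(1+2\delta)\ge(1-4\delta)\,t\,x^*_{j,k}$. ∎

The next statement holds for every arrival order and every outcome of the coins.

**Lemma 3.** If $\ell-1\le(1-10\bar\epsilon)n$, then an option that passes the credit test in round $\ell$ fits into the remaining capacities.

*Proof.* Suppose the option is charged to the accounts, and consider the moment before step 6. The load on resource $i$ equals the sum of its debts plus the sum of all deposits made for it. The deposits of a round $r$ add up to at most $(A\tilde x^{(r)})_i/r\le1/n$. So all deposits total at most $(\ell-1)/n$.

Fix a value $\epsilon$ that has occurred, and let $S$ be the latest set with $\epsilon(S)=\epsilon$. An account $(i,s,\epsilon)$ that was never charged has non-positive debt. For any other account, the debt is at most the limit that applied at its last charge. This limit is at most

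$$\frac{u_s}\epsilon\bigl(2w_s(S)+4\bigr)\le\frac{5u_sw_s(S)}\epsilon ,$$

by Observation 1(b). Summing over $s$ gives at most $5h(S)/\epsilon\le5\epsilon$. Summing over the powers of two $\epsilon\le\bar\epsilon$ gives at most $10\bar\epsilon$. The load is therefore at most $(\ell-1)/n+10\bar\epsilon\le1$. ∎

The debts depend on the order in a complicated way, because earlier refusals influence later ones. We bound them by sums of tentative demands, which can be analyzed backwards in time.

**Lemma 4.** Condition on $S_\ell$ with $h(S_\ell)>0$, on the request $j$ of round $\ell$, and on its tentative option $k$. Then the credit test fails with probability at most $4\epsilon(S_\ell)$.

*Proof.* Let $\epsilon=\epsilon(S_\ell)$. Condition further on the request having level $q$, and put $\lambda=2^q\epsilon<1$. Fix a non-zero demand $a_{i,j,k}$ of class $s$, and write $u=u_s$ and $w=w_s(S_\ell)$. We claim that the account $(i,s,\epsilon)$ refuses with probability at most $e^{-w-q}$.

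For $r<\ell$, let $\mu_r$ be the deposit into this account in round $r$. Let $Y_r$ be the tentative demand for resource $i$ in round $r$, provided that it has class $s$, that $\epsilon(S_r)=\epsilon$, and that $U_r\ge\lambda$. In all other cases let $Y_r=0$.

Let $\mathcal G_r$ be generated by the set $S_r$ and by the requests, tentative options and priorities of rounds $r+1,\dots,\ell$. Tentative options depend on earlier rounds only through the set of earlier requests. Hence, given $\mathcal G_r$, the request of round $r$ is uniform in $S_r$, and

$$\mathbf E[Y_r\mid\mathcal G_r]=(1-\lambda)\mu_r .$$

Since $Y_r\in[0,u]$ and $\mu_r$ is $\mathcal G_r$-measurable, (2) gives $\mathbf E[e^{\lambda(Y_r-\mu_r)/u}\mid\mathcal G_r]\le1$. Consequently,

$$M_\tau=\exp\Bigl(\frac\lambda u\sum_{\tau<r<\ell}(Y_r-\mu_r)\Bigr),\qquad\tau=\ell-1,\ell-2,\dots,0,$$

is a non-negative supermartingale starting at $1$. By Ville's maximal inequality, it ever reaches $e^{w+q}$ with probability at most $e^{-w-q}$.

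Suppose now that the account refuses. Let $\tau<\ell$ be the last round in which a request of level below $q$ was charged to it, and let $\tau=0$ if there is none. At the end of round $\tau$, the debt was at most $\sigma_{s,q-1}(S_\ell)$, because the limits do not decrease while $\epsilon$ stays fixed. In each round $r$ with $\tau<r<\ell$, the account was charged at most $Y_r$. The refusal thus implies

$$\sum_{\tau<r<\ell}(Y_r-\mu_r)>\sigma_{s,q}(S_\ell)-\sigma_{s,q-1}(S_\ell)-u=\frac{u(w+q+1)}\lambda-u\ge\frac{u(w+q)}\lambda .$$

So $M_\tau\ge e^{w+q}$, which proves the claim.

By Observation 1(c), a request of level $q$ is refused by some account with probability at most $\frac23e^{-q}$. Level $q$ occurs with probability at most $2^q\epsilon$, and $U_\ell<\epsilon$ occurs with probability at most $\epsilon$. The failure probability is therefore at most

$$\epsilon+\frac23\,\epsilon\sum_{q\ge0}(2/e)^q<4\epsilon .\qquad∎$$

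It remains to add up the rounds. We have not optimized the constant.

**Theorem 5.** On every instance, Algorithm 1 returns a feasible allocation with

$$\mathbf E[\mathrm{ALG}]\ge\bigl(1-102\sqrt H\bigr)\,\mathrm{OPT}.$$

In particular, it is $1-O\bigl(\sqrt{(p+\log\Delta_p)/B}\bigr)$-competitive for every $p>0$.

*Proof.* Step 5 ensures feasibility. We may assume $102\sqrt H<1$, which implies $14\bar\epsilon<1$.

Consider a round $\ell$ with $\ell-1\le(1-10\bar\epsilon)n$. Given $S_\ell$, the current request is uniform in $S_\ell$. Its tentative option thus has expected profit $c^T\tilde x^{(\ell)}/\ell$. By Lemmas 3 and 4, whichever option is drawn is granted with conditional probability at least $1-4\bar\epsilon$. By Lemma 2, the round contributes at least

$$(1-4\bar\epsilon)\bigl(1-4\sqrt{hn/\ell}\bigr)\frac{\mathrm{OPT}}n .$$

There are at least $(1-10\bar\epsilon)n$ such rounds, and $\sum_{\ell\le n}\ell^{-1/2}\le2\sqrt n$. Hence

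$$\mathbf E[\mathrm{ALG}]\ge(1-4\bar\epsilon)\bigl(1-10\bar\epsilon-8\sqrt h\bigr)\mathrm{OPT}\ge\bigl(1-36\sqrt h\bigr)\mathrm{OPT}.$$

The theorem follows from $h\le8H$ and (1). ∎

### 2.2 Necessity of the Credit Test

The algorithm of [12] performs step 1 and grants every tentative option that fits. No analysis of it can yield Theorem 5.

**Proposition 6.** For every integer $B\ge1$ and every $\gamma\in(0,1)$, there is an instance with capacity ratio $B$ and $\Delta_1=1$ on which the algorithm of [12] has competitive ratio at most $3\gamma$.

*Proof.* Each of the $m$ resources has $B$ requests of its own, with demand $1/B$ and profits $1,\dots,B$. One special request has demand $1/(mB)$ for every resource. Its profit is $1/\gamma$ times the total profit of all other requests. Every request has a single option, and $\Delta_1=1$.

Generate the order by independent uniform arrival times in $[0,1]$. Implement the rounding by independent uniform coins, selecting a request if its coin is below its LP value. Call a resource *unlucky* if its own requests arrive during $[\gamma/2,\gamma]$ in increasing order of profit and all their coins are below $\gamma/4$. These events are independent, and their probability is positive and independent of $m$. So with probability $1-o(1)$ as $m\to\infty$, some resource is unlucky and at least $\gamma n/4$ requests arrive before time $\gamma/2$.

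Suppose also that the special request arrives after time $\gamma$. Until then, the scaled LP splits by resources. Each request of the unlucky resource is the most profitable one there when it arrives, so its LP value is $\min\{1,B\ell/n\}\ge\gamma/4$. All $B$ of them are granted, the resource is full, and the special request is blocked. Hence the special request is served with probability at most $\gamma+o(1)$, and the ratio is at most $2\gamma+o(1)$. ∎

## 3 Extensions and Variants

In this section we scale the constraints so that all capacities equal $B$ and all demands lie in $[0,1]$.

### 3.1 The Leading Constant for Dense Columns

We first assume that the instance is drawn from a known distribution. The algorithm then serves each request according to the conditional expectation of an offline solution. The conditional mean of the resulting load can be computed both forwards and backwards in time. Each of the two expressions has a bias, but the biases have opposite signs and cancel in a suitable combination.

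**Lemma 7.** Let $(R_1,X_1),\dots,(R_n,X_n)$ be an exchangeable sequence with finitely many outcomes, where $R_\ell$ is a request and $X_\ell$ is a fractional allocation for it. Suppose that the total load of $X_1,\dots,X_n$ on a given resource is always at most $\mu$. In round $\ell$, draw a tentative option with probabilities $\mathbf E[X_\ell\mid R_1,\dots,R_\ell]$, using independent coins. Then the total tentative load $\Lambda$ on this resource satisfies

$$\ln\mathbf E\,e^{\eta\Lambda}\le\mu\Bigl(\eta+\frac23\eta^2\Bigr)+O(\mu\eta^3+1)\qquad\text{for }0<\eta\le1 .$$

*Proof.* Loads never exceed $n$, so we may assume $\mu\le n$. Let $A_\ell$ be the load of $X_\ell$, and let $Y_\ell$ be the tentative load of round $\ell$. Define

$$Z_\ell=\mathbf E[A_1+\dots+A_\ell\mid R_1,\dots,R_\ell]\in[0,\mu],\qquad Z_0=0 .$$

Let $\mathcal F_\ell$ be generated by the requests and coins of rounds $1,\dots,\ell$. By exchangeability, $A_\ell,\dots,A_n$ have the same conditional mean given $R_1,\dots,R_{\ell-1}$. Therefore

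$$\mathbf E[Y_\ell\mid\mathcal F_{\ell-1}]=\mathbf E[A_\ell\mid R_1,\dots,R_{\ell-1}]\le\frac{\mu-Z_{\ell-1}}{n-\ell+1}.\tag{3}$$

Let $\mathcal G_\ell$ be generated by the multiset $\{R_1,\dots,R_\ell\}$ and by the requests and coins of the later rounds. By exchangeability, the rule of round $\ell$ is symmetric in $R_1,\dots,R_{\ell-1}$. Moreover, had $R_r$ been the last of the first $\ell$ requests, its expected tentative load would have been $\mathbf E[A_r\mid R_1,\dots,R_\ell]$. It follows that $Z_\ell$, and all $Y_r$ and $Z_r$ with $r>\ell$, are $\mathcal G_\ell$-measurable. Given $\mathcal G_\ell$, the order of the first $\ell$ requests is uniform, so

$$\mathbf E[Y_\ell\mid\mathcal G_\ell]=\frac{Z_\ell}\ell .\tag{4}$$

Put $\beta=e^{2\eta}-1$. For $t\in[0,1]$, let $\gamma(t)$ be the positive solution of $\gamma+\gamma^2t(1-t)=\beta$. This function takes values in $(0,\beta]$ and is monotone on each half of $[0,1]$, so its total variation is at most $2\beta$. Also $\gamma(t)=\beta-\beta^2t(1-t)+O(\beta^3)$, and thus

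$$\int_0^1\gamma(t)\,\mathrm dt=2\eta+\frac43\eta^2+O(\eta^3).$$

With $\gamma_\ell=\gamma(\ell/n)$, define

$$\theta_\ell=\ln\Bigl(1+\gamma_\ell\frac{n-\ell+1}n\Bigr),\qquad\theta'_\ell=\ln\Bigl(1+\gamma_\ell\frac\ell n\Bigr).$$

The equation for $\gamma$ gives $\theta_\ell+\theta'_\ell\ge2\eta$. Consider

$$P=\exp\sum_\ell\Bigl(\theta_\ell Y_\ell-\frac{\gamma_\ell(\mu-Z_{\ell-1})}n\Bigr),\qquad P'=\exp\sum_\ell\Bigl(\theta'_\ell Y_\ell-\frac{\gamma_\ell Z_\ell}n\Bigr).$$

Applying (2) and (3) along the filtration $\mathcal F$ shows $\mathbf EP\le1$. Applying (2) and (4) along $\mathcal G$, with $\ell$ decreasing, shows $\mathbf EP'\le1$. Furthermore,

$$e^{2\eta\Lambda}\le PP'\exp\Bigl(\frac\mu n\sum_\ell\gamma_\ell+\frac1n\sum_\ell\gamma_\ell(Z_\ell-Z_{\ell-1})\Bigr).$$

The first term in the exponent is at most $\mu\int\gamma+2\beta\mu/n$. Summation by parts bounds the second by $3\beta\mu/n$. Since $\mu\le n$, the exponent is always at most $\mu(2\eta+\frac43\eta^2)+O(\mu\eta^3+1)$. Take square roots and use $\mathbf E\sqrt{PP'}\le1$, which follows from the Cauchy–Schwarz inequality. ∎

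The minimax theorem removes the distribution, provided that the scale of the profits is known.

**Lemma 8.** There is an absolute constant $C_0$ with the following property. Let $n$, $m$, $B$, numbers $v,M>0$, $\epsilon\in(0,1)$ and $\mu\in[1,B]$ be given. Then there is an online algorithm for instances with profits at most $v$ that never puts more than $\mu+\epsilon B+1$ on a resource. For every fractional solution $x$ with loads at most $\mu-1$ and $c^Tx\le M$, it satisfies

$$\mathbf E[\mathrm{ALG}]\ge c^Tx-\frac vB-Mm\exp\Bigl(-\frac38\epsilon^2B+C_0(\epsilon^3B+1)\Bigr).$$

*Proof.* Round demands up to multiples of $1/n$ and profits down to multiples of $v/(nB)$. Identify a request with the set of its rounded options. There are now finitely many instances, and finitely many deterministic online algorithms that respect the load bound.

For a rounded instance $I$, let $V(I)$ be the minimum of $M$ and its fractional optimum under capacity $\mu$. Fix a solution $x^I$ with loads at most $\mu$ and profit exactly $V(I)$. Rounding adds at most $1$ to each load of $x$ and costs at most $v/B$ in profit. So $V(I)\ge c^Tx-v/B$.

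Take any distribution over rounded instances. Draw $I$, and randomly permute its requests together with their allocations under $x^I$. This gives an exchangeable sequence, to which we apply the rule of Lemma 7. We grant the tentative option as long as all tentative loads from earlier rounds are at most $\mu+\epsilon B$. This respects the load bound.

Let $\mathcal B_\ell$ be the event that we have stopped before round $\ell$. It is determined by earlier requests and coins. Hence the tentative option and $X_\ell$ have the same expected profit, both on $\mathcal B_\ell$ and on its complement. The allocations $X_\ell$ have total profit $V(I)\le M$. Therefore

$$\mathbf E[\mathrm{ALG}]\ge\mathbf E[V(I)]-M\cdot\Pr\bigl[\text{some total tentative load exceeds }\mu+\epsilon B\bigr].$$

By Lemma 7 with $\eta=3\epsilon/4$, Markov's inequality and a union bound, this probability is at most $m\exp(-\frac38\epsilon^2B+C_0(\epsilon^3B+1))$.

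Now consider the finite zero-sum game in which one player picks a deterministic algorithm, the other picks $I$, and the payoff is $\mathbf E[\mathrm{ALG}]-V(I)$. We have bounded this payoff against every mixed strategy of the second player. By von Neumann's minimax theorem, one randomized algorithm achieves the bound for every $I$. ∎

A short sampling phase supplies the scale of the profits.

**Theorem 9.** Given $n$, $m$ and $B\ge2$, there is an online algorithm with competitive ratio at least

$$1-\sqrt{\frac{8\ln m}{3B}}-O\left(\sqrt{\frac{\log B}B}+\frac{\log m}B\right).$$

*Proof.* Let $\epsilon_0=\sqrt{8\ln(mB^2)/(3B)}$. We may assume that $\epsilon_0$ is below a small absolute constant, since the claim is void otherwise. Set

$$\epsilon=\epsilon_0+11C_0\epsilon_0^2,\qquad\delta=\sqrt{\frac{\ln B}B},\qquad r=\lceil\sqrt{B\ln B}\,\rceil,\qquad\mu=B-r-1-\epsilon B .$$

Then $\frac38\epsilon^2-C_0\epsilon^3\ge\frac38\epsilon_0^2$ and $(1-\delta)^r\le1/B$.

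The algorithm rejects the first $\mathrm{Bin}(n,\delta)$ requests. Each request belongs to this sample independently with probability $\delta$, and the others arrive in uniformly random order. Let $v\le\mathrm{OPT}$ be the fractional optimum of the sample under the full capacities. It is at least every profit in the sample.

Call a later request *heavy* if it has an option of profit greater than $v$, and *light* otherwise. The first $r$ heavy requests receive their most profitable option. If $v>0$, we run Lemma 8 with $M=3rv$ on the remaining rounds, replacing heavy requests by empty ones. No load exceeds $r+\mu+\epsilon B+1=B$.

Let $x^*$ be an optimal solution, and let $\pi_j=\sum_kc_{j,k}x^*_{j,k}$. We show that the following two properties hold together with probability at least $1-3/B$.

*There are at most $r$ heavy requests.* Otherwise the sample misses all of the $r$ requests with the largest maximum profit, which has probability at most $1/B$.

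*The light requests satisfy $\sum\pi_j\le3rv$.* Sort all requests by decreasing $\pi_j$ and cut the list into blocks of length $r$. Let $\Sigma$ be the sum, over the complete blocks, of the smallest $\pi_j$ in the block. The light requests in the first block contribute at most $rv$, and all later blocks contribute at most $r\Sigma$. The sample misses a complete block with probability at most $1/B$. By Markov's inequality, with probability at least $1-2/B$ the blocks that it hits account for at least half of $\Sigma$. In that case $v\ge\Sigma/2$, because $x^*$ restricted to the sample is feasible. This gives the property.

Fix a sample with both properties. Every heavy request $j$ yields at least $\pi_j$. For the light requests, apply Lemma 8 to the restriction of $x^*$, scaled by $(\mu-1)/B$. The error terms add up to at most $v/B+3rv\,e^{C_0}/B^2=O(\mathrm{OPT}/B)$. So the conditional expected profit is at least

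$$\frac{\mu-1}B\sum_{j\text{ not sampled}}\pi_j-O(\mathrm{OPT}/B).$$

Averaging over the sample gives

$$\mathbf E[\mathrm{ALG}]\ge\Bigl(1-\epsilon-\frac{r+2}B-\delta-O(1/B)\Bigr)\mathrm{OPT}.$$

Substituting $\epsilon$, $r$ and $\delta$ proves the theorem. ∎

### 3.2 A Lower Bound on the Leading Constant

A standard random construction shows that the constant in Theorem 9 is close to optimal. The bound applies to every integral allocation, even one computed offline.

**Theorem 10.** Let $B\to\infty$ through the integers, with $\ln m/\ln B\to\infty$ and $(\ln m)/B\to0$. Then there are instances with $m$ resources and capacity ratio $B$ on which every integral allocation has profit at most

$$\Bigl(1-(1-o(1))\sqrt{\tfrac{2\ln m}B}\Bigr)\mathrm{OPT}.$$

*Proof.* Fix $\gamma\in(0,1)$, and let $\epsilon=\sqrt{2(1-\gamma)(\ln m)/B}$. Take $B^3$ requests, each with one option of profit $1$. Every demand is independently $1$ with probability $1/B$, and $0$ otherwise.

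By a Chernoff bound, with probability $1-o(1)$ all row sums are at most $B^2(1+3\sqrt{\ln m}/B)$. The uniform fractional solution then shows $\mathrm{OPT}\ge(1-o(\epsilon))B^2$.

Let $T=\lceil(1-\epsilon)B^2\rceil$, $\nu=T/B$ and $k=B+1$. A fixed set of $T$ requests overloads a fixed resource with probability at least

$$\Pr[\mathrm{Bin}(T,1/B)=k]\ge\frac1{T+1}\exp\Bigl(-k\ln\frac k\nu-(T-k)\ln\frac{T-k}{T-\nu}\Bigr),$$

by the standard bound on the probability of a type class [6, Theorem 11.1.4]. Since $k-\nu=(1+o(1))\epsilon B$, we have

$$k\ln\frac k\nu+(T-k)\ln\frac{T-k}{T-\nu}\le k\ln\frac k\nu-(k-\nu)+\frac{(k-\nu)^2}{T-\nu}=(1+o(1))\frac{\epsilon^2B}2 .$$

The probability of an overload is thus at least $m^{-1+\gamma-o(1)}$. The rows are independent, so the set is feasible with probability at most $\exp(-m^{\gamma-o(1)})$. There are at most $2^{B^3}$ sets, and $B^3=m^{o(1)}$. Hence, with probability $1-o(1)$, no set of $T$ requests is feasible, and every integral allocation has profit at most $(1-\epsilon)B^2$. Letting $\gamma$ tend to zero sufficiently slowly completes the proof. ∎
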